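\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}

\title[A short proof of Deng's theorem]{A short proof of Deng's theorem on the Diverio--Trapani conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

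\begin{document}

\begin{abstract}
We give a short proof of Deng's theorem that general complete intersections of high degree are almost jet ample at the optimal jet order. The proof also lowers his degree bounds. For the Debarre conjecture in an $n$-dimensional manifold it gives $n(n+2)2^{n+2}$.
\end{abstract}

\maketitle

\section{Introduction}

By Brody's theorem, a compact complex manifold is Kobayashi hyperbolic exactly when it contains no entire curve. This is the case if its cotangent bundle is ample. Debarre \cite{Deb05} conjectured that the intersection of at least $n/2$ general hypersurfaces of high degree in $\PP^n$ has ample cotangent bundle. Building on \cite{Bro16}, Xie \cite{Xie18} and Brotbek--Darondeau \cite{BD18} proved this conjecture. Brotbek \cite{Bro17} then carried the method of \cite{BD18} over to higher order jets and obtained the hyperbolicity of general hypersurfaces of high degree. In small codimension, higher order jets cannot be avoided.

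\begin{thm}[Diverio \cite{Div08}]
A smooth complete intersection of codimension $c$ in $\PP^n$ has no non-zero global jet differential of positive weight and order $k<\frac nc-1$.
\end{thm}

Diverio and Trapani \cite{DT10} conjectured that, for a general complete intersection $Z$ of high degree, the invariant jet bundles $E_{k,m}T_Z^*$ are ample as soon as $k\geqslant\frac nc-1$. As a statement about all large $m$, this was recently disproved in \cite{Div26}. The obstruction lies on the singular jets. Away from them, Deng had established the expected positivity (see Definition~\ref{dfn}).

\begin{thm}[Deng {\cite[Theorem C]{Den20}}]\label{deng}
Let $A$ be a very ample line bundle on a projective manifold $X$ of dimension $n$, let $1\leqslant c\leqslant n-1$, and put $\ell:=\lceil n/c\rceil$. If $d\geqslant 2c\,n^{c\ell+1}\ell^{c\ell+3}$, then the intersection $Z$ of $c$ general members of $|A^d|$ is almost $k$-jet ample for every $k\geqslant\frac nc-1$. In particular, $Z$ is Kobayashi hyperbolic.
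\end{thm}

We leave out the case $c=n$, where $Z$ is finite. The goal of this paper is to give a short proof of Theorem~\ref{deng}. It comes with a smaller bound.

\begin{thmx}\label{main}
The conclusions of Theorem~\ref{deng} hold for every
$$d\geqslant n(n+2)\,\ell^{\,n+2}.$$
\end{thmx}

Since $c\ell\geqslant n\geqslant2$, we have $n(n+2)\ell^{n+2}\leqslant 2n^2\ell^{n+2}\leqslant 2c\,n^{c\ell+1}\ell^{c\ell+3}$, so Theorem~\ref{main} contains Theorem~\ref{deng}. The cases $\ell=2$ and $\ell=n$ read as follows.

\begin{corx}\label{bounds}
If $c\geqslant n/2$ and $d\geqslant n(n+2)2^{n+2}$, then $Z$ has ample cotangent bundle. If $d\geqslant(n+2)n^{n+3}$, then a general member of $|A^d|$ is Kobayashi hyperbolic.
\end{corx}

The corresponding bounds in \cite[Theorems A and B]{Den20} are $(2n)^{n+3}$ and $(n+1)n^{2n+3}$. We also recover \cite[Corollary D]{Den20}.

\begin{corx}\label{subbundle}
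In the setting of Theorem~\ref{main}, let $k\geqslant\frac nc-1$. For some $m>0$ there is an ample subbundle $\FF\subset E_{k,m}T_Z^*$ such that the global sections of $\FF\otimes A^{-1}$ have no common zero among the regular $k$-jets.
\end{corx}

We keep the overall strategy of \cite{BD18,Bro17,Den20}: an open positivity property is checked on Fermat-type equations, by relating them to polynomial systems with isolated solutions. In \cite{Bro17,Den20} this requires the Wronskian ideal sheaves and their stabilization, a blow-up of the Demailly--Semple tower compatible with subvarieties and families, rational maps to Grassmannians with controlled indeterminacy, and an effective Nakamaye theorem. None of these is needed here.

We work instead on the Hilbert scheme of $\ell$ points of $X$, where the theorem reduces to the ampleness of one line bundle $\Lambda$ on the locus cut out by the equations. On a local scheme of length $\ell$, the $r$-th power of a unit is its value times $(1+\nu)^r$ with $\nu^\ell=0$. The second factor has degree less than $\ell$ in $\nu$, however large $r$ is. Along a curve in the Hilbert scheme, $c$ Fermat-type equations of exponent $r$ therefore become $c\ell\geqslant n$ polynomial equations whose coefficients have degree controlled by $\deg\Lambda$ and $\deg A$, uniformly in $r$. They have an isolated solution of degree $r\deg A$, so B\'ezout's inequality forces $\deg\Lambda$ to be large.

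Two further ideas come from earlier work. The curvilinear Hilbert scheme appears as a compactification of regular jets modulo reparametrization in the work of B\'erczi \cite{Ber17}. The count of parameters in Lemma~\ref{isolated}, which sorts curves by their linear span, follows Pukhlikov \cite[Chapter 3]{Puk13} and Tseng \cite{Tse17}. It lets us use forms of degree $\ell$ where \cite{Den20} uses degree $n\ell$, and this accounts for most of the gain in the bound.

Let us mention some related results. For $c=1$, Demailly \cite{Dem18} simplified the Brotbek--Deng proof of hyperbolicity, at the price of jets of order much larger than the dimension. For $X=\PP^n$, polynomial degree bounds are known for the ampleness of the cotangent bundle when $c\geqslant2\dim Z-2$ \cite{CR18}, and for the hyperbolicity of general hypersurfaces \cite{BK24}. The preprint \cite{GHX26} gives the sharp bound for the hyperbolicity of almost every hypersurface when $n$ is large. These results do not give Theorem~\ref{deng}.

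Section~\ref{s:jets} reduces Theorem~\ref{main} to the ampleness of $\Lambda$. Section~\ref{s:bezout} contains two elementary lemmas on polynomial systems, and Section~\ref{s:proof} applies them to Fermat-type equations. Apart from textbook algebraic geometry, we use only the basic facts on jets recalled in \S\ref{ss:jets}.

\section{Jet differentials and curvilinear subschemes}\label{s:jets}

We fix $X,A,n,c,\ell$ as in Theorem~\ref{deng} and put $\kappa:=\ell-1$. Thus $2\leqslant\ell\leqslant n$, and for an integer $k$ the condition $k\geqslant\frac nc-1$ means $k\geqslant\kappa$.

\subsection{Invariant jet differentials}\label{ss:jets}
Let $Z\subset X$ be a closed submanifold of positive dimension. Let $J_kZ$ be the space of $k$-jets of germs $f:(\C,0)\to Z$, and let $J_k^{\reg}Z$ be the open set where $f'(0)\neq0$. The sections of $E_{k,m}T_Z^*$ are the holomorphic functions $Q$ on $J_kZ$, polynomial on the fibers, such that
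\begin{equation}\label{inv}
Q(f\circ\varphi)=\varphi'(0)^m\,Q(f)
\end{equation}
for every germ of biholomorphism $\varphi$ of $(\C,0)$. Clearly $E_{k,m}T_Z^*\subset E_{k+1,m}T_Z^*$.

The Demailly--Semple tower $Z_k\to\cdots\to Z_1\to Z_0=Z$ is a tower of projective bundles. We write $\OO_{Z_k}(a_k,\ldots,a_1)$ for the tensor product of the pull-backs of the tautological bundles $\OO_{Z_j}(a_j)$, and $Z_k^{\sing}\subset Z_k$ for the divisor of singular jets. We use the following facts from \cite[Theorem 6.8 and \S7]{Dem97}.
\begin{enumerate}
\item[(J1)] The lifting $f\mapsto f_{[k]}(0)$ maps $J_k^{\reg}Z$ onto $Z_k\setminus Z_k^{\sing}$. The direct image of $\OO_{Z_k}(m)$ on $Z$ is $E_{k,m}T_Z^*$. For regular $f$, a section of $\OO_{Z_k}(m)$ vanishes at $f_{[k]}(0)$ if and only if the corresponding jet differential vanishes at $f$.
\item[(J2)] Every global section of $E_{k,m}T_Z^*\otimes A^{-1}$ vanishes on the jets of every entire curve in $Z$.
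\end{enumerate}
If $Z$ is a curve, then $Z_k=Z$, $\OO_{Z_k}(1)=T_Z^*$, $Z_k^{\sing}=\varnothing$, and (J1) is immediate.

\begin{dfn}[\cite{Den20}]\label{dfn}
The manifold $Z$ is \emph{almost $k$-jet ample} if, for some $(a_1,\ldots,a_k)\in\N^k$, the line bundle $\OO_{Z_k}(a_k,\ldots,a_1)$ is big with augmented base locus contained in $Z_k^{\sing}$.
\end{dfn}

Since $Z_1^{\sing}=\varnothing$, for $k=1$ this says that $T_Z^*$ is ample.

\subsection{The curvilinear Hilbert scheme}
A regular $\kappa$-jet $f$ on $X$ is the same thing as a closed embedding $\operatorname{Spec}\C[t]/(t^\ell)\hookrightarrow X$. Let $\xi_f$ be its image. We obtain a morphism
$$J_\kappa^{\reg}X\longrightarrow X\times\operatorname{Hilb}^\ell(X),\qquad f\longmapsto(f(0),\xi_f).$$
Let $Y$ be the closure of its image, with the reduced structure, and let $\pi:Y\to X$ be the first projection. Then $Y$ is projective and
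\begin{equation}\label{dimY}
\dim Y\leqslant\dim J_\kappa X=n\ell.
\end{equation}
For every $(x,\xi)\in Y$, the scheme $\xi$ is supported at $x$, as this is a closed condition. Since $\xi$ has length $\ell$, it follows that
\begin{equation}\label{nilp}
\mm_x^{\ell}\,\OO_\xi=0.
\end{equation}
For $e\geqslant0$, let $\EE_e$ be the tautological vector bundle of rank $\ell$ on $Y$, whose fiber at $(x,\xi)$ is $H^0(\xi,A^e)$. Thus $\EE_0$ is a bundle of algebras with fibers $\OO_\xi$, and $\EE_e$ is a module over it. Put
$$\Lambda:=\det\EE_0.$$

\begin{lem}\label{taut}
The following statements hold.
\begin{enumerate}
\item[(i)] $\det\EE_e\simeq\Lambda\otimes\pi^*A^{\ell e}$.
\item[(ii)] If $e\geqslant\kappa$, the restriction $H^0(X,A^e)\to H^0(\xi,A^e)$ is onto for every $(x,\xi)\in Y$. In particular, $\EE_e$ is globally generated.
\item[(iii)] $\Lambda\otimes\pi^*A^{\ell\kappa+1}$ is ample on $Y$.
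\end{enumerate}
\end{lem}

\begin{proof}
(i) A trivialization of $A$ over $U\subset X$ identifies $\EE_e$ with $\EE_0$ over $\pi^{-1}(U)$. A transition function $g$ of $A$ acts on $\OO_\xi$ as multiplication by $g^e$. This map is $g(x)^e$ times a unipotent one, so its determinant is $g(x)^{\ell e}$.

(ii) As $A$ is very ample, $H^0(X,A^e)$ maps onto $A^e\otimes\OO_{X,x}/\mm_x^\ell$. Now use \eqref{nilp}.

(iii) For the same reason, $x$ and the kernel of $H^0(X,A^\kappa)\to H^0(\xi,A^\kappa)$ determine $\xi$. The resulting morphism from $Y$ to the product of $X$ and a Grassmannian is injective, hence finite. So $\pi^*A\otimes\det\EE_\kappa$ is ample, and (i) applies.
\end{proof}

For an arbitrary $F=(F_1,\ldots,F_c)\in H^0(X,A^d)^c$, define the closed subset
$$Y_F:=\{(x,\xi)\in Y\mid F_1|_\xi=\cdots=F_c|_\xi=0\}.$$

\begin{prop}\label{criterion}
Suppose that $F$ defines a smooth complete intersection $Z$ and that $\Lambda$ is ample on $Y_F$. Then $Z$ is Kobayashi hyperbolic, and almost $k$-jet ample for every $k\geqslant\kappa$.
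\end{prop}

\begin{proof}
Choose $p>0$ such that $\Lambda^p\otimes\pi^*A^{-1}$ is globally generated on $Y_F$, and let $\sigma$ be a global section of it. Each $f\in J_\kappa^{\reg}Z$ gives a point $(f(0),\xi_f)\in Y_F$ and an isomorphism $f^*:\OO_{\xi_f}\to\C[t]/(t^\ell)$. Hence $1\wedge t\wedge\cdots\wedge t^\kappa$ trivializes the pull-back of $\Lambda$ to $J_\kappa^{\reg}Z$, and $\sigma$ becomes an $A^{-1}$-valued holomorphic function $Q_\sigma$ on $J_\kappa^{\reg}Z$.

We have $(f\circ\varphi)^*=\varphi^*\circ f^*$, and $\varphi^*$ is triangular on $\C[t]/(t^\ell)$ with diagonal entries $1,\varphi'(0),\ldots,\varphi'(0)^\kappa$. So $Q_\sigma$ satisfies \eqref{inv} with $m:=p\ell\kappa/2$. It extends across the locus $f'(0)=0$. Indeed, if $\dim Z\geqslant2$ this is Hartogs' theorem, and if $\dim Z=1$ then \eqref{inv} shows that locally $Q_\sigma(f)=b(f(0))f'(0)^m$ with $b$ holomorphic. Taking $\varphi(t)=\lambda t$ shows that the extension is weighted homogeneous, hence polynomial, on the fibers. Thus
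$$Q_\sigma\in H^0(Z,E_{\kappa,m}T_Z^*\otimes A^{-1})\subset H^0(Z,E_{k,m}T_Z^*\otimes A^{-1}),$$
and by the choice of $p$ these sections have no common zero on $J_k^{\reg}Z$. A non-constant entire curve has a regular jet at some point, so $Z$ is hyperbolic by (J2).

By (J1), the base locus of $B:=\OO_{Z_k}(m)\otimes A^{-1}$ lies in $Z_k^{\sing}$, where $A$ also denotes its pull-back to $Z_k$. As $Z_k\to Z$ is a tower of projective bundles, there are positive integers $b_0,\ldots,b_k$ for which $M:=\OO_{Z_k}(b_k,\ldots,b_1)\otimes A^{b_0}$ is ample. Then
$$\OO_{Z_k}(b_k+b_0m,b_{k-1},\ldots,b_1)=M\otimes B^{b_0}$$
is big, and its augmented base locus is contained in the base locus of $B$.
\end{proof}

\section{Isolated zeros and a B\'ezout inequality}\label{s:bezout}

In this section $0\leqslant N\leqslant n$ and $V:=H^0(\PP^N,\OO(\ell))$.

\begin{lem}\label{isolated}
Let $y\in\PP^N$ and $L\geqslant n$. Let $\Sigma\subset V^L$ be the set of tuples $(P_1,\ldots,P_L)$ having $y$ as a non-isolated common zero. Then every component of $\Sigma$ has codimension greater than $n\ell$.
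\end{lem}

\begin{proof}
We may take $y=[1:0:\cdots:0]$. The set $\Sigma$ is closed, by semicontinuity of fiber dimension, and it is defined over $\Q$. So it suffices to bound the transcendence degree over $\Q$ of the coefficients of an arbitrary $(P_1,\ldots,P_L)\in\Sigma$.

Choose an irreducible curve $\Gamma\ni y$ on which all the $P_i$ vanish. Let $W_0$ be its linear span and put $s:=\dim W_0$, so that $1\leqslant s\leqslant N$. Vanishing on $\Gamma$ imposes at least $s\ell+1$ linear conditions on $V$. To see this, take $s\ell+1$ general points of $\Gamma$. Any $s+1$ of them are linearly independent, so for each of them there is a union of $\ell$ hyperplanes that misses it and contains all the others.

For $i=1,\ldots,L$, let $W_i$ be an irreducible component of $W_{i-1}\cap\{P_i=0\}$ containing $\Gamma$. The dimension drops at most $s-1$ times along this chain. Hence $P_i$ vanishes on $W_{i-1}$ for at least $L-s+1$ indices $i$.

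Now adjoin to $\Q$ first the coordinates of $W_0$ in the Grassmannian of $s$-planes through $y$, and then the coefficients of $P_1,\ldots,P_L$ in turn, passing to the algebraic closure at each step. The first step contributes at most $s(N-s)$ to the transcendence degree. Each $P_i$ contributes at most $\dim V-1$, because $P_i(y)=0$. If $P_i$ vanishes on $W_{i-1}$, it contributes at most $\dim V-(s\ell+1)$, because $W_{i-1}$ contains $\Gamma$ and is defined over the field already constructed. The total thus falls short of $L\dim V$ by at least
\[
L+(L-s+1)s\ell-s(N-s)>n+s(n-s+1)(\ell-1)\geqslant n\ell.
\]
Here we used $L\geqslant n$, $N-s<n-s+1$, and $s(n-s+1)\geqslant n$.
\end{proof}

The next lemma takes the place of the effective Nakamaye theorem of \cite{Den20}. Its proof is the usual proof of B\'ezout's inequality.

\begin{lem}\label{bezout}
Let $\GG$ be a globally generated vector bundle of rank $\rho\geqslant1$ on a smooth projective curve $C$, and let $P_1,\ldots,P_c$ be sections of $\GG\boxtimes\OO(\ell)$ on $C\times\PP^N$. If the graph of a morphism $g:C\to\PP^N$ is an irreducible component of their common zero set, then
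$$\deg g^*\OO(1)\leqslant n\ell^{n-1}\deg\GG.$$
\end{lem}

\begin{proof}
The line bundles $D:=\det\GG\boxtimes\OO(\ell)$ and $H:=\OO_C\boxtimes\OO(1)$ are nef. As $\GG$ is globally generated, the sections $P_i\wedge v_2\wedge\cdots\wedge v_\rho$ of $D$, with $v_j\in H^0(C,\GG)$, have the same common zeros as the $P_i$.

Let $G$ be the graph and put $W_0:=C\times\PP^N$. As long as the irreducible variety $W_j$ strictly contains $G$, one of these sections of $D$ does not vanish identically on $W_j$. Let $W_{j+1}$ be a component, containing $G$, of its zero divisor on $W_j$. For dimension reasons $W_N=G$. By nefness,
$$H\cdot D^{N-j-1}\cdot W_{j+1}\leqslant H\cdot D^{N-j}\cdot W_j\qquad(0\leqslant j<N).$$
Therefore $\deg g^*\OO(1)=H\cdot G\leqslant H\cdot D^N=N\ell^{N-1}\deg\GG$. We conclude since $N\leqslant n$ and $\deg\GG\geqslant0$.
\end{proof}

\section{On Deng's theorem}\label{s:proof}

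\subsection{Complete intersections of Fermat-type hypersurfaces}
Let $d\geqslant n(n+2)\ell^{n+2}$ and write
$$d=e+r\ell\quad\text{with}\quad\kappa\leqslant e\leqslant2\kappa.$$
Then $r=\lfloor(d-\kappa)/\ell\rfloor\geqslant n(n+2)\ell^{n+1}-1$. From $\ell\leqslant n$ we get $\kappa(n+3)\leqslant\ell(n+2)-3$, and hence
\begin{equation}\label{r}
r\geqslant n\ell^{n-1}\big(\ell\kappa(n+3)+1\big).
\end{equation}
In particular $r\geqslant\ell$. Fix $\tau_0,\ldots,\tau_n\in H^0(X,A)$ without common zero. Following \cite{BD18,Bro17}, we consider the equations
\begin{equation}\label{fermat}
F_i:=\sum_{I\in\N^{n+1},\ |I|=\ell}a_{i,I}\,\tau^{rI}\in H^0(X,A^d),\qquad i=1,\ldots,c.
\end{equation}
They are parametrized by the vector space $\mathbb A$ of all families $\mathbf a=(a_{i,I})$ of sections of $A^e$.

The variety $Y$ is the disjoint union of the locally closed sets
$$Y^J:=\{(x,\xi)\in Y\mid \tau_j(x)\neq0\Leftrightarrow j\in J\},\qquad\varnothing\neq J\subset\{0,\ldots,n\}.$$
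Fix $J$, put $j_0:=\min J$, and let $\PP^J$ be the projective space with homogeneous coordinates $T=(T_j)_{j\in J}$. For $(x,\xi)\in Y^J$, the functions $\theta_j:=(\tau_j/\tau_{j_0})^r$, $j\in J$, are invertible near $x$. For $I\in\N^J$ with $|I|=\ell$, we can therefore define a unit
$$u_I:=\frac{\theta^I|_\xi}{\theta^I(x)}\in\OO_\xi^\times,$$
and we set
$$P_i(T):=\sum_{I\in\N^J,\ |I|=\ell}a_{i,I}|_\xi\;u_I\;T^I\ \in\ H^0(\xi,A^e)\otimes H^0(\PP^J,\OO(\ell)).$$
For $j\notin J$ we have $\tau_j^r|_\xi=0$, by \eqref{nilp} and $r\geqslant\ell$. It follows that
\begin{equation}\label{root}
P_i(\theta(x))=\big(F_i/\tau_{j_0}^{r\ell}\big)\big|_\xi.
\end{equation}

\begin{lem}[Avoiding non-isolated zeros]\label{avoid}
A general $\mathbf a\in\mathbb A$ has the following property. For every $J$ and every $(x,\xi)\in Y_F\cap Y^J$, the point $[\theta(x)]\in\PP^J$ is an isolated common zero of $P_1,\ldots,P_c$.
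\end{lem}

\begin{proof}
It is a common zero by \eqref{root}. Let $S_J\subset Y^J\times\mathbb A$ be the set of $(x,\xi,\mathbf a)$ for which $[\theta(x)]$ is a non-isolated common zero. It is closed, by semicontinuity of fiber dimension.

Fix $(x,\xi)\in Y^J$ and a basis of $H^0(\xi,A^e)$. Then $(P_1,\ldots,P_c)$ becomes a tuple of $c\ell\geqslant n$ forms of degree $\ell$ on $\PP^J$. This tuple depends linearly on $\mathbf a$. Every tuple occurs, by Lemma~\ref{taut}(ii) and because the $u_I$ are units. By Lemma~\ref{isolated}, the fiber of $S_J$ over $(x,\xi)$ is empty or has codimension greater than $n\ell$ in $\mathbb A$. Hence $\dim S_J<\dim\mathbb A$ by \eqref{dimY}, and a general $\mathbf a$ lies outside the projections of the finitely many sets $S_J$.
\end{proof}

\begin{prop}\label{ample}
For $\mathbf a$ as in Lemma~\ref{avoid}, the line bundle $\Lambda$ is ample on $Y_F$.
\end{prop}

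\begin{proof}
It suffices to show that $\Lambda\otimes\pi^*A^{-1}$ is nef on $Y_F$. Indeed, by Lemma~\ref{taut}(iii),
$$\Lambda^{\ell\kappa+2}=(\Lambda\otimes\pi^*A^{-1})^{\ell\kappa+1}\otimes(\Lambda\otimes\pi^*A^{\ell\kappa+1})$$
is then the product of a nef and an ample line bundle.

Let $\gamma:C\to Y_F$ be a morphism from a smooth connected projective curve. Put $A_C:=\gamma^*\pi^*A$ and $h:=\deg A_C\geqslant0$. We must prove that $\deg\gamma^*\Lambda\geqslant h$. Let $\beta_j\in H^0(C,A_C)$ be the pull-back of $\tau_j$, and put
$$J:=\{j\mid\beta_j\not\equiv0\},\qquad\beta:=\prod_{j\in J}\beta_j,\qquad C^\circ:=\{\beta\neq0\}.$$
Since $\gamma(C^\circ)\subset Y^J$, the $u_I$ define sections of $\gamma^*\EE_0$ over $C^\circ$. Their poles are bounded independently of $r$.

\begin{claim}\label{poles}
Each $\beta^\kappa u_I$ extends to a section of $\gamma^*\EE_0\otimes A_C^{\kappa|J|}$ over $C$.
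\end{claim}

\begin{proof}
Work near a point of $C$, and trivialize $A$ near its image in $X$. Then $\tau_j|_\xi=\beta_j+\nu_j$, where $\nu_j$ is a regular local section of $\gamma^*\EE_0$ with values in the maximal ideals of the algebras $\OO_\xi$. By \eqref{nilp}, every monomial of degree $\ell$ in the $\nu_j$ vanishes. Write $\theta^I=\prod_{j\in J}\tau_j^{m_j}$ with $m_j\in\mathbb Z$. Over $C^\circ$, the binomial series gives
$$u_I=\prod_{j\in J}\Big(1+\frac{\nu_j}{\beta_j}\Big)^{m_j}
=\sum_{\alpha\in\N^J,\ |\alpha|\leqslant\kappa}\ \prod_{j\in J}\binom{m_j}{\alpha_j}\frac{\nu_j^{\alpha_j}}{\beta_j^{\alpha_j}}.$$
All the denominators divide $\beta^\kappa$.
\end{proof}

By the claim, $\beta^\kappa P_1,\ldots,\beta^\kappa P_c$ extend to sections of $\GG\boxtimes\OO(\ell)$ on $C\times\PP^J$, where
$$\GG:=\gamma^*\EE_e\otimes A_C^{\kappa|J|}.$$
By Lemma~\ref{taut}, the bundle $\GG$ is globally generated, and
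\begin{equation}\label{degG}
\deg\GG=\deg\gamma^*\Lambda+\ell(e+\kappa|J|)h\leqslant\deg\gamma^*\Lambda+\ell\kappa(n+3)h.
\end{equation}

The sections $\beta_j^r$, $j\in J$, have no common zero on $C$. They define a morphism $g:C\to\PP^J$ with $\deg g^*\OO(1)=rh$, which equals $[\theta(x)]$ on $C^\circ$. By Lemma~\ref{avoid}, the graph of $g$ lies in the common zero set of the $\beta^\kappa P_i$, and over $C^\circ$ its points are isolated in the fibers of this set. Hence the graph is an irreducible component of the zero set. Lemma~\ref{bezout} and \eqref{degG} now give
$$rh\leqslant n\ell^{n-1}\big(\deg\gamma^*\Lambda+\ell\kappa(n+3)h\big).$$
In view of \eqref{r}, this yields $\deg\gamma^*\Lambda\geqslant h$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
The sets $Y_F$ are the fibers of a projective morphism to $H^0(X,A^d)^c$. Its source is the zero locus of the evaluation section of $\EE_d^{\oplus c}$ on $Y\times H^0(X,A^d)^c$. For any proper morphism, flat or not, a line bundle that is ample on one fiber is ample on all fibers over a Zariski neighborhood \cite[Theorem 1.2.17]{Laz04}. By Proposition~\ref{ample}, $\Lambda$ is therefore ample on $Y_F$ for general $F\in H^0(X,A^d)^c$. Note that we did not need the special equations \eqref{fermat} to define a smooth variety.

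By Bertini's theorem, a general $F$ defines a smooth complete intersection $Z$. Proposition~\ref{criterion} shows that $Z$ is Kobayashi hyperbolic, and almost $k$-jet ample for all $k\geqslant\kappa$. This proves Theorem~\ref{main}, and with it Theorem~\ref{deng} and Corollary~\ref{bounds}.\qed

\subsection{Proof of Corollary~\ref{subbundle}}
Take $F$ general. Let $Y'\subset Y_F$ be the reduced closure of the image of $J_\kappa^{\reg}Z$, and put $\FF:=\pi_*(\Lambda^p|_{Y'})$ for $p\gg0$. The construction $\sigma\mapsto Q_\sigma$ in the proof of Proposition~\ref{criterion} is local on $Z$. Since the regular jets have dense image in $Y'$, it embeds $\FF$ in $E_{\kappa,m}T_Z^*\subset E_{k,m}T_Z^*$. In a coordinate chart of $Z$, translations trivialize $Y'$, $\Lambda$ and $J_kZ$ compatibly, and the embedding is constant in these trivializations. So $\FF$ is a subbundle. The sections $Q_\sigma$ found in that proof are sections of $\FF\otimes A^{-1}$, and they have no common zero on $J_k^{\reg}Z$.

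Finally, $\Lambda$ is ample on $Y'$, so Serre vanishing gives
$$H^i(Z,\FF\otimes A^{-1-i})=H^i(Y',\Lambda^p\otimes\pi^*A^{-1-i})=0\qquad(i>0).$$
Thus $\FF\otimes A^{-1}$ is $0$-regular in the sense of Castelnuovo--Mumford, hence globally generated \cite[Theorem 1.8.5]{Laz04}. It follows that $\FF$ is ample.\qed

\begin{thebibliography}{GHX26}

\bibitem[B\'er17]{Ber17}
G.~B\'erczi, \emph{Tautological integrals on curvilinear Hilbert schemes}, Geom. Topol. \textbf{21} (2017), 2897--2944.

\bibitem[BK24]{BK24}
G.~B\'erczi and F.~Kirwan, \emph{Non-reductive geometric invariant theory and hyperbolicity}, Invent. Math. \textbf{235} (2024).

\bibitem[Bro16]{Bro16}
D.~Brotbek, \emph{Symmetric differential forms on complete intersection varieties and applications}, Math. Ann. \textbf{366} (2016), 417--446.

\bibitem[Bro17]{Bro17}
D.~Brotbek, \emph{On the hyperbolicity of general hypersurfaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 1--34.

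\bibitem[BD18]{BD18}
D.~Brotbek and L.~Darondeau, \emph{Complete intersection varieties with ample cotangent bundles}, Invent. Math. \textbf{212} (2018), 913--940.

\bibitem[CR18]{CR18}
I.~Coskun and E.~Riedl, \emph{Effective bounds on ampleness of cotangent bundles}, arXiv:1810.07666.

\bibitem[Deb05]{Deb05}
O.~Debarre, \emph{Varieties with ample cotangent bundle}, Compos. Math. \textbf{141} (2005), 1445--1459.

\bibitem[Dem97]{Dem97}
J.-P.~Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, in: Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 285--360.

\bibitem[Dem18]{Dem18}
J.-P.~Demailly, \emph{Recent results on the Kobayashi and Green-Griffiths-Lang conjectures}, arXiv:1801.04765.

\bibitem[Den20]{Den20}
Y.~Deng, \emph{On the Diverio-Trapani conjecture}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020); arXiv:1703.07560.

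\bibitem[Div08]{Div08}
S.~Diverio, \emph{Differential equations on complex projective hypersurfaces of low dimension}, Compos. Math. \textbf{144} (2008), 920--932.

\bibitem[Div26]{Div26}
S.~Diverio, \emph{Obstructions to the ampleness of invariant jet differentials on complete intersections}, arXiv:2609.33710.

\bibitem[DT10]{DT10}
S.~Diverio and S.~Trapani, \emph{A remark on the codimension of the Green-Griffiths locus of generic projective hypersurfaces of high degree}, J. Reine Angew. Math. \textbf{649} (2010), 55--61.

\bibitem[GHX26]{GHX26}
B.~Guo, L.~Hou and S.-Y.~Xie, \emph{Kobayashi hyperbolicity conjecture}, arXiv:2612.13488.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. (3) \textbf{48}, Springer, 2004.

\bibitem[Puk13]{Puk13}
A.~Pukhlikov, \emph{Birationally rigid varieties}, Math. Surveys Monogr. \textbf{190}, Amer. Math. Soc., 2013.

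\bibitem[Tse17]{Tse17}
D.~Tseng, \emph{Collections of hypersurfaces containing a curve}, arXiv:1702.06517.

\bibitem[Xie18]{Xie18}
S.-Y.~Xie, \emph{On the ampleness of the cotangent bundles of complete intersections}, Invent. Math. \textbf{212} (2018), 941--996.

\end{thebibliography}

\end{document}
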